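\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Op}{\mathbf{O}_{p'}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{On prime divisors and the rank of Drinfeld doubles}
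\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime dividing the order of a finite group $G$. We prove that the Drinfeld double of $G$ has at least $5p-3$ simple modules if $G$ is not solvable, and we find the groups that attain this bound. This settles a question of Alekseyev, Bruns, Palcoux and Petrov for doubles of finite groups. For large $p$ we determine the exact minimum over all groups, and we answer the question for all weakly group-theoretical integral modular categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $k(X)$ for the number of conjugacy classes of a finite group $X$. The simple modules of the Drinfeld double of $G$ are counted by
$$r(G)=\sum_{g}k(\C_G(g)),$$
where $g$ runs over class representatives. Equivalently, $r(G)$ is the number of orbits of $G$ on pairs of commuting elements. It is also the rank of the Drinfeld center $\mathcal Z(\Rep G)$. This is an integral modular category of dimension $|G|^2$, which is solvable in the sense of \cite{ENO11} exactly when $G$ is solvable.

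A large prime divisor $p$ of $|G|$ forces $G$ to have many classes. H\'ethelyi and K\"ulshammer \cite{HK} proved that $k(G)\geq 2\sqrt{p-1}$ for solvable groups, and Mar\'oti \cite{Mar} removed the solvability hypothesis; see \cite{CK} for a refinement. Alekseyev, Bruns, Palcoux and Petrov \cite[Section 9]{ABPP} study the corresponding problem for the rank of a modular category. They give lower bounds that are linear in $p$, and in \cite[Question 9.14]{ABPP} they ask the following.

\begin{que}\label{que}
Let $\cC$ be a non-solvable integral modular category, and let $p$ be a prime dividing $\dim\cC$. Is $\rk\cC\geq 5p-3$?
\end{que}

For Drinfeld doubles, \cite[Section 9.1]{ABPP} reports computer checks covering the non-solvable groups of order less than $1920$ and the simple groups of order less than $10^8$. Our first result treats all finite groups.

\begin{thml}\label{thm:A}
Let $G$ be a finite non-solvable group and let $p$ be a prime dividing $|G|$. Then
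$$r(G)\geq 5p-3,$$
with equality if, and only if, $(G,p)$ is $(\mathfrak A_5,5)$ or $(\PSL_2(7),7)$.
\end{thml}

For large primes the true bound is not linear, even for solvable groups. Put
$$\mu(p)=\min\Big\{\,e^2+\frac{p^2-1}{e}\ \Big|\ e\text{ divides }p-1\Big\}.$$
For $e\mid p-1$, let $F_{p,e}=\mathsf C_p\rtimes\mathsf C_e$ with faithful action.

\begin{thml}\label{thm:B}
Let $p$ be a sufficiently large prime and let $G$ be a finite group of order divisible by $p$. Then
$$r(G)\geq\mu(p)\geq 3\Big(\frac{p^2-1}{2}\Big)^{2/3}.$$
Moreover, $r(G)=\mu(p)$ if, and only if, $G\cong F_{p,e}$ for a divisor $e$ of $p-1$ at which the minimum is attained.
\end{thml}

Our last result concerns the weakly group-theoretical categories of \cite{ENO11}. These include the centers of all pointed fusion categories, that is, all twisted doubles.

\begin{thml}\label{thm:C}
Let $p$ be a sufficiently large prime, and let $\cC$ be a weakly group-theoretical integral modular category of dimension divisible by $p$.
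\begin{enumerate}
\item If $p^2$ divides $\dim\cC$, then $\rk\cC\geq p^{9/8}$.
\item If $\cC$ is not solvable, then $\rk\cC\geq 11p/2$.
\end{enumerate}
\end{thml}

Thus Question \ref{que} is answered completely for doubles, but only for large primes in the weakly group-theoretical case. We do not answer it for arbitrary integral modular categories. Throughout, ``sufficiently large'' means larger than an absolute constant, which we do not compute.

Unlike $k(G)$, the number $r(G)$ can increase on passing to a quotient. An extraspecial group of order $32$ has $r=184$, while its central quotient has $r=256$. We get around this by counting separately the pairs that generate a cyclic subgroup. The idea of weighing the powers of an element of order $p$ against the elements that conjugate them goes back to Brauer \cite{Bra}, and the comparison of orbits with classes in Section \ref{sec:coprime} follows the strategy of \cite{Mar}. Theorems \ref{thm:B} and \ref{thm:C} depend on the classification of finite simple groups. For Theorem \ref{thm:A}, the classification results we need are the list of groups with at most nine classes and a theorem of Feit and Thompson from 1962.

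Section \ref{sec:count} develops the counting lemmas, and Section \ref{sec:known} states the known results that we quote. Simple groups and coprime actions are treated in Sections \ref{sec:simple} and \ref{sec:coprime}. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:BC}. Section \ref{sec:final} discusses sharpness and what remains open.

\section{Counting commuting pairs}\label{sec:count}

All groups are finite. For $U\leq G$ we write $\Aut_G(U)=\N_G(U)/\C_G(U)$. If this group has an element of order $n$, then so does $G$.

Let $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$, the product being over primes. The function $\psi$ is multiplicative, and $\psi(d)\leq\psi(n)$ if $d\mid n$. Also $\psi(n)\geq n+1$ for $n>1$. Define
$$w(G)=\sum_g\psi(o(g))\qquad\text{and}\qquad\rho(G)=\sum_g o(g),$$
where $g$ runs over class representatives.

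\begin{lem}\label{lem:cyclic}
Let $G$ be a group and $N\trianglelefteq G$.
\begin{enumerate}
\item The pairs that generate a cyclic subgroup form $w(G)$ orbits. In particular $r(G)\geq w(G)\geq\rho(G)\geq k(G)$.
\item We have $\rho(G)\geq\rho(G/N)$. If $N>1$, then $w(G)\geq w(G/N)+3$.
\item We have $r(F_{p,e})=w(F_{p,e})=e^2+(p^2-1)/e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be a cyclic subgroup of order $n$ and let $a=|\Aut_G(Z)|$. Then $Z$ has $\varphi(n)$ generators and $\varphi(n)\psi(n)$ generating pairs, and $\Aut_G(Z)$ acts semiregularly on both sets. So the conjugates of $Z$ account for $\varphi(n)/a$ classes and for $\varphi(n)\psi(n)/a$ orbits of pairs. This gives (i).

Every class of $G/N$ is the image of a class of $G$ whose elements have order a multiple of the original one. The trivial class can be lifted to the trivial class, and then a nontrivial class inside $N$ is left over. This gives (ii).

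Every abelian subgroup of $F_{p,e}$ is cyclic. The nontrivial pairs in the kernel form $(p^2-1)/e$ orbits. Every other commuting pair is conjugate to exactly one pair in a fixed complement, and (iii) follows.
\end{proof}

\begin{lem}\label{lem:plane}
Let $U\leq G$ be elementary abelian of order $p^2$, and regard $\Gamma=\Aut_G(U)$ as a subgroup of $\GL_2(p)$.
\begin{enumerate}
\item $r(G)\geq w(G)+|\GL_2(p):\Gamma|$.
\item If some $\gamma\in\Gamma$ of order $d$ coprime to $p$ fixes a nontrivial element $u\in U$, then $G$ has an element of order $pd$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\GL_2(p)$ acts regularly on the bases of $U$, and two bases are $G$-conjugate only if they lie in one $\Gamma$-orbit. This proves (i). For (ii), lift $\gamma$ to a $p'$-element $y\in\N_G(U)$ and take a suitable power of $uy$.
\end{proof}

\section{Known results}\label{sec:known}

\begin{thm}[Brauer \cite{Bra}]\label{thm:brauer}
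Suppose that a Sylow $p$-subgroup $P$ of $G$ has order $p$ and is self-centralizing, and let $e=|\Aut_G(P)|$. Then the principal $p$-block of $G$ has exactly $e+(p-1)/e$ irreducible characters.
\end{thm}

\begin{thm}[Feit--Thompson \cite{FT}]\label{thm:FT}
Let $G$ be a non-solvable group with a self-centralizing subgroup of order $3$. Then either $G\cong\PSL_2(7)$, or $G/N\cong\mathfrak A_5$ for some normal $2$-subgroup $N$.
\end{thm}

The next facts can be read off from the list of groups with at most nine classes, for which see \cite{VL}.

\begin{lem}\label{lem:small}
Let $X$ be a group.
\begin{enumerate}
\item Suppose that $\Z(X)>1$. If $k(X)\leq4$, then $|X|\leq4$. If $k(X)\leq6$, then every element of $X$ has order at most $6$.
\item If $X$ is non-solvable and $k(X)\leq6$, then $X$ is $\mathfrak A_5$ or $\PSL_2(7)$.
\item If $X$ is non-solvable, $k(X)\leq9$ and $|X|$ has a prime divisor $p\geq11$, then $X$ is $\PSL_2(11)$ or $\PSL_2(13)$.
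\end{enumerate}
\end{lem}

The centralizers in these four simple groups give
\begin{equation}\label{eq:values}
\begin{aligned}
r(\mathfrak A_5)&=22, & r(\PSL_2(7))&=32,\\
r(\PSL_2(11))&=58, & r(\PSL_2(13))&=74.
\end{aligned}
\end{equation}

\begin{lem}[Dickson, see {\cite[II.8]{Hup}}]\label{lem:dickson}
Let $p\geq5$ and $\Gamma\leq\GL_2(p)$. If $p$ divides $|\Gamma|$, then either $\Gamma\geq\SL_2(p)$, or $\Gamma$ stabilizes a line and has a normal Sylow $p$-subgroup. If $p\nmid|\Gamma|$ and $p\geq29$, then $|\Gamma|\leq2(p^2-1)$.
\end{lem}

\begin{lem}\label{lem:frattini}
There is an absolute constant $c$ such that $\log|G|\leq c(\log k(G))^4$ for every group $G$ with $\Phi(G)=1$.
\end{lem}

\begin{proof}
Let $R$ be the solvable radical of $G$. The bound of \cite{BMT} for groups with trivial solvable radical gives $\log|G/R|=O((\log k(G/R))^4)$. As $\Phi(R)\leq\Phi(G)=1$, we have $\log|R|=O(\log k(R))$ by \cite[Theorem 3.1]{Kel}. Now use $k(G/R)\leq k(G)$ and $k(R)\leq|G:R|k(G)$.
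\end{proof}

\section{Simple groups}\label{sec:simple}

For a nonabelian simple group $S$, let $\rho^*(S)$ be the sum of the orders of representatives of the $\Aut(S)$-orbits on $S$. If $S$ is a direct factor of a minimal normal subgroup of $G$, then elements of $S$ that are conjugate in $G$ are conjugate under $\Aut(S)$. Hence
\begin{equation}\label{eq:rhostar}
\rho(G)\geq\rho^*(S).
\end{equation}

\begin{pro}\label{pro:simple}
Let $p$ be a sufficiently large prime dividing the order of a nonabelian simple group $S$. Then one of the following holds.
\begin{enumerate}
\item $\rho^*(S)\geq p(p-1)/3$.
\item $S\cong\PSL_2(p)$.
\item $S$ has abelian Sylow $p$-subgroups, and there is a number $E\leq p^{1/10}$ with the following properties. For each $Z\leq S$ of order $p$ we have $|\Aut_{\Aut(S)}(Z)|\leq E$, and $\Aut(S)$ has more than $E^2$ orbits on the $p$-regular elements of $S$.
\end{enumerate}
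\end{pro}

\begin{proof}
The sporadic groups and the Tits group do not occur for large $p$. If $S=\mathfrak A_n$, then $n\geq p$. The number of cycle types in $S$ exceeds $p^2$, and (i) holds.

Let $S$ be of Lie type. Let $\ell$ be the rank of the ambient algebraic group, let $q$ be the absolute value of the eigenvalues of the Steinberg endomorphism on the character lattice, and put $Q=q^\ell$. Only finitely many groups have $Q$ below a given bound, so $Q$ is large. Both $\ell$ and $|\Out(S)|$ are $O(\log Q)$, so
$$E:=2\ell^2|\Out(S)|=O((\log Q)^3).$$
By \cite[Theorem 1.4]{HM}, the group $S$ has more than $Q/(17\ell^2)$ classes of $p$-regular elements. So $\Aut(S)$ has more than $Q/(9E)$ orbits on these elements, and $Q/(9E)>\max\{Q^{2/3},E^2\}$. If $Q\geq p^3$, this gives (i).

Assume that $Q<p^3$. Then $E\leq p^{1/10}$ and $p>\max\{\ell+1,7\}$. Suppose first that $p$ is the defining characteristic. If $S\not\cong\PSL_2(p)$, then $S$ is one of
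$$\PSL_2(p^2),\quad\PSL_3(p),\quad\operatorname{PSU}_3(p),\quad\operatorname{PSp}_4(p),\quad G_2(p).$$
Each of these has a cyclic torus of order at least $(p^2-p+1)/3$, and (i) holds.

Suppose that $p$ is not the defining characteristic. Since $p$ does not divide the order of the Weyl group $W$, the Sylow $p$-subgroups of $S$ are abelian \cite[Theorem 25.14]{MT}. Let $Z=\langle x\rangle\leq S$ have order $p$, and let $x\mapsto x^a$ generate $\Aut_S(Z)$, a cyclic group of order $e_0$. The element $x$ has a unique lift $\hat x$ of order $p$ to the simply connected group. The elements $\hat x$ and $\hat x^a$ are conjugate and lie in a common maximal torus, so they are conjugate under some $v\in W$. Thus $v$ has the eigenvalue $a$ on the cocharacter lattice modulo $p$. The characteristic polynomial of $v$ is a product of cyclotomic polynomials $\Phi_d$ with $p\nmid d$, so it is divisible by $\Phi_{e_0}$. Hence $\varphi(e_0)\leq\ell$, which implies $e_0\leq2\ell^2$. Therefore $|\Aut_{\Aut(S)}(Z)|\leq E$, and (iii) holds.
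\end{proof}

\section{Coprime actions}\label{sec:coprime}

\begin{lem}\label{lem:coprime}
Let $p$ be a sufficiently large prime. Let a $p'$-group $H$ act on an abelian $p$-group $V$ with $|V|\geq p^2$. Then
$$\max\{k(V\rtimes H),\rho(H)\}\geq p^{9/8}.$$
\end{lem}

\begin{proof}
Neither number increases if we replace $V$ by an $H$-invariant quotient and $H$ by the group that it induces there. By Maschke's theorem, every $H$-composition factor of $V$ is a quotient of $V/\Phi(V)$. So we may assume that the action is faithful, and that either $|V|=p^2$ or $V$ is irreducible of order $p^n$ with $n\geq3$. Put $k=k(V\rtimes H)$. Counting the classes inside $V$ gives $k\geq|V|/|H|$.

Suppose that $|V|=p^2$. As $p\nmid|H|$, the group $H$ embeds in $\GL_2(\mathbb C)$. By Jordan's theorem it has a normal abelian subgroup $A$ of bounded index, and $A$ is generated by two elements. At most $d^2$ elements of $A$ have order $d$, so at least half of them have order greater than $(|A|/2)^{1/3}$. Hence, for an absolute constant $c>0$,
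$$\rho(H)\geq c|A|^{4/3}\qquad\text{and}\qquad k\geq cp^2/|A|.$$
One of these numbers is at least $cp^{8/7}$, which is enough.

Now let $V$ be irreducible with $n\geq3$, and assume that $k<p^{9/8}$. Since $\Phi(V\rtimes H)=1$, Lemma \ref{lem:frattini} gives $n=O((\log p)^3)$. The group $H$ embeds in $\GL_n(\mathbb C)$, so it has a normal abelian subgroup of index $J$, where $J\leq(n+1)!$ if $n\geq71$ by \cite{Col}, and $J$ is bounded otherwise. Thus $J\leq p^{n/10}$. We have $k\geq k(H)\geq|H|/J^2$ and $k\geq p^n/|H|$. Multiplying, we obtain $k^2\geq p^{4n/5}\geq p^{12/5}$, a contradiction.
\end{proof}

\begin{pro}\label{pro:rho}
If $p$ is a sufficiently large prime dividing $|G|$, then $\rho(G)\geq p^{9/8}$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:cyclic}(ii) we may assume that all proper quotients of $G$ are $p'$-groups. Let $M$ be a minimal normal subgroup, so that $p\nmid|G:M|$.

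Suppose that $M$ is nonabelian, with simple factor $S$. We use \eqref{eq:rhostar} and Proposition \ref{pro:simple}. Case (i) is clear. In case (ii), the elements of order $a=(p+1)/2$ give $\rho^*(S)\geq a\varphi(a)/2$. In case (iii), the elements of order $p$ give $\rho^*(S)\geq p(p-1)/E$. Both bounds exceed $p^{9/8}$.

If $M$ is abelian, then $G=M\rtimes H$ for a $p'$-group $H$. If $|M|\geq p^2$, apply Lemma \ref{lem:coprime}, noting that $\rho(G)\geq\max\{k(G),\rho(H)\}$. If $|M|=p$, then $G\cong F_{p,e}$ and $\rho(G)\geq p(p-1)/e+e\varphi(e)$. The first term suffices when $e\leq p^{3/4}$, and the second suffices otherwise.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

By Burnside's $p^aq^b$-theorem, the order of a non-solvable group has a prime divisor that is at least $5$. In view of \eqref{eq:values}, it is therefore enough to prove the following.

\begin{thm}
Let $G$ be non-solvable and let $p\geq5$ be a prime dividing $|G|$. If $r(G)\leq5p-3$, then $G$ is $\mathfrak A_5$ or $\PSL_2(7)$.
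\end{thm}

\begin{proof}
Let $G$ be a counterexample and let $P$ be a Sylow $p$-subgroup of $G$.

\medskip
\textit{Step 1: Every element of order divisible by $p$ has order $p$ or $2p$.}
\medskip

We have $\psi(p^2)=p^2+p>5p$. If $d\geq3$ is coprime to $p$, then
$$\psi(p)+\psi(pd)=(p+1)(1+\psi(d))\geq5(p+1).$$
The claim follows from Lemma \ref{lem:cyclic}(i).

\medskip
\textit{Step 2: We have $|P|=p$.}
\medskip

Otherwise $G$ has an elementary abelian subgroup $U$ of order $p^2$. Let $\Gamma=\Aut_G(U)$ and $i=|\GL_2(p):\Gamma|$.

Suppose that $G$ has an element of order $2p$. The classes of orders $1$, $2$, $p$ and $2p$ contribute at least $4p+8$ to $w(G)$, so $i<p$ by Lemma \ref{lem:plane}(i). Every element of order $p$ in $\GL_2(p)$ then acts trivially on the cosets of $\Gamma$, whence $\SL_2(p)\leq\Gamma$. So $G$ has an element of order $p+1$, and $w(G)\geq4p+8+\psi(p+1)>5p$. This is impossible.

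Thus $G$ has no element of order $2p$, and so $\Gamma$ does not contain $\SL_2(p)$. By Lemma \ref{lem:plane}(ii), every $p'$-subgroup of $\Gamma$ acts semiregularly on $U\setminus\{1\}$. If $p\nmid|\Gamma|$, this gives $|\Gamma|\leq p^2-1$. If $p$ divides $|\Gamma|$, then by Lemma \ref{lem:dickson} a $p$-complement of $\Gamma$ acts faithfully on a line, and $|\Gamma|\leq p(p-1)$. In both cases $i\geq p(p-1)\geq4p$. Then $r(G)\geq i+\psi(p)>5p$, a contradiction.

\medskip
\textit{Step 3: Write $e=|\Aut_G(P)|$ and $p=me+1$. Then $m\leq4$ and $\C_G(P)=P$.}
\medskip

There are $m$ classes of elements of order $p$. They contribute $m(p+1)$ to $w(G)$, so $m\leq4$. If $\C_G(P)>P$, then $G$ has an element of order $2p$, which contributes a further $3(p+1)$. This forces $m=1$. But then $G$ also has an element of order $p-1$, and $w(G)\geq4(p+1)+\psi(p-1)>5p$.

\medskip
\textit{Step 4: Every centralizer has order at least $4$.}
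\medskip

If $|\C_G(y)|=2$, then the Sylow $2$-subgroups of $G$ have order $2$. So $G$ has a normal $2$-complement. It is inverted by $y$ and hence abelian, and $G$ is solvable. If $|\C_G(y)|=3$, then Theorem \ref{thm:FT} and the choice of $G$ give $G/N\cong\mathfrak A_5$ for a $2$-group $N>1$. In this case $p=5$, and $r(G)\geq w(\mathfrak A_5)+3=23$ by Lemma \ref{lem:cyclic}(ii). Neither case can occur.

\medskip
\textit{Step 5: The basic inequalities.}
\medskip

Let $\mathcal Y$ be a set of representatives of the nontrivial $p$-regular classes of $G$, and let $\nu=|\mathcal Y|$. By Step 3 we have $k(G)=1+m+\nu$, so Theorem \ref{thm:brauer} gives
\begin{equation}\label{eq:nu}
\nu\geq e-1.
\end{equation}
Put
$$T=\sum_{y\in\mathcal Y}\big(k(\C_G(y))+1\big),\qquad X=\sum_{y\in\mathcal Y}\max\{0,\,k(\C_G(y))-5\}.$$
By Step 4 and Lemma \ref{lem:small}(i), we have $k(\C_G(y))\geq5$ unless $|\C_G(y)|=4$. A class with centralizer of order $4$ contains a quarter of the elements of $G$, so there are at most three such classes. Therefore
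\begin{equation}\label{eq:Tlow}
T\geq6\nu-3+X.
\end{equation}
Since $G$ has an element of order $e$, and $k(\C_G(y))\geq o(y)$ for every $y$, we also have $X\geq e-5$.

On the other hand,
\begin{equation}\label{eq:r}
r(G)=k(G)+mp+\sum_{y\in\mathcal Y}k(\C_G(y))=1+m(p+1)+T.
\end{equation}
Substituting $p=me+1$ into $r(G)\leq5p-3$, we find that
\begin{equation}\label{eq:Tup}
T\leq m(5-m)e+1-2m.
\end{equation}

\medskip
\textit{Step 6: We have $p\geq11$ and $k(G)\geq10$.}
\medskip

By Lemma \ref{lem:small}(ii) we have $k(G)\geq7$, that is, $\nu\geq6-m$. Then \eqref{eq:Tlow} and \eqref{eq:r} give $r(G)\geq34+m(p-5)\geq34$. Hence $p\geq11$. By \eqref{eq:values}, the group $G$ is neither $\PSL_2(11)$ nor $\PSL_2(13)$, and Lemma \ref{lem:small}(iii) gives $k(G)\geq10$.

\medskip
\textit{Final step.} By \eqref{eq:nu} and \eqref{eq:Tlow} we have $T\geq6e-9+X$. We compare this with \eqref{eq:Tup} for each value of $m$.

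If $m=1$, then $e\geq10$ and $T\leq4e-1$. If $m=4$, then $e\geq3$ and $T\leq4e-7$. Both contradict $T\geq6e-9$.

Let $m=3$. Then $T\leq6e-5$ and $\nu\geq6$. As $3e+1$ is prime, either $e\leq6$ or $e\geq10$. In the first case $\nu\geq e$, so $T\geq6e-3$. In the second case $X\geq5$, so $T\geq6e-4$. Again we have a contradiction.

Finally, let $m=2$. Then $T\leq6e-3$ and $\nu\geq7$. If $e\leq6$, then $\nu\geq e+1$ and $T\geq6e+3$. So $e>6$, and it suffices to prove that $X\geq7$. This is clear if $e\geq12$. As $2e+1$ is prime, we are left with $e\in\{8,9,11\}$. By Lemma \ref{lem:small}(i), any $y\in\mathcal Y$ that commutes with an element of order $e$ contributes at least $2$ to $X$.

If $e=8$, then classes of orders $8$, $4$ and $2$ give $X\geq3+2+2$. Let $e\in\{9,11\}$. If there are two classes of elements of order $e$, then $X\geq2(e-5)\geq8$. Otherwise all generators of a cyclic subgroup of order $e$ are conjugate, and so $G$ has an element of order $\varphi(e)$. For $e=9$, classes of orders $9$, $3$ and $6$ give $X\geq4+2+1$. For $e=11$, classes of orders $11$ and $10$ give $X\geq6+5$. This completes the proof.
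\end{proof}

\section{Proofs of Theorems B and C}\label{sec:BC}

\subsection{The sharp bound for doubles}

The inequality between the arithmetic and geometric means, applied to $e^2$ and two copies of $(p^2-1)/2e$, gives the lower bound for $\mu(p)$ in Theorem \ref{thm:B}. Taking $e=(p-1)/2$ shows that, for large $p$,
\begin{equation}\label{eq:mu}
\mu(p)\leq\frac{(p-1)^2}{4}+2(p+1)<\frac{p(p-1)}{3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume that $r(G)\leq\mu(p)$. By Lemma \ref{lem:cyclic}(iii), it suffices to show that $G\cong F_{p,e}$ for some $e$. Let $P$ be a Sylow $p$-subgroup of $G$, put $\bar G=G/\Op(G)$, and let $M$ be a minimal normal subgroup of $\bar G$. Then $p$ divides $|M|$, and $w(\bar G)\leq w(G)\leq\mu(p)$. By \eqref{eq:rhostar} and \eqref{eq:mu}, no simple factor of $M$ is as in Proposition \ref{pro:simple}(i).

\medskip
\textit{Step 1: We have $|P|=p$.}
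\medskip

Suppose not. Since $\psi(p^2)>\mu(p)$, the group $P$ has exponent $p$. Let $U\leq G$ have order $p^2$, and put $\Gamma=\Aut_G(U)$ and $i=|\GL_2(p):\Gamma|$. We claim that $\SL_2(p)\leq\Gamma$.

If $p\nmid|\Gamma|$, then $i\geq p(p-1)/2>\mu(p)$ by Lemma \ref{lem:dickson}, contrary to Lemma \ref{lem:plane}(i). Suppose that $\Gamma$ stabilizes a line $L$ and has a normal subgroup of order $p$. Let $D$ be the subgroup of a $p$-complement that acts trivially on $L$. It is cyclic of order $d$ dividing $p-1$. Then $|\Gamma|\leq pd(p-1)$, so $i\geq(p^2-1)/d$. Also $G$ has an element of order $pd$, by Lemma \ref{lem:plane}(ii). Hence
$$r(G)\geq\frac{p^2-1}{d}+\psi(pd)>\frac{p^2-1}{d}+d^2\geq\mu(p).$$
This is false, and the claim follows.

If $U\leq\Z(P)$, then $p\nmid|\Gamma|$. So $|\Z(P)|=p$, and $P$ is nonabelian. Every element of $P$ lies in some subgroup $U$ of order $p^2$ containing $\Z(P)$, so the claim shows that all elements of order $p$ in $G$ are conjugate. Consequently $M$ contains a Sylow $p$-subgroup of $\bar G$. Thus $M$ is nonabelian, and its simple factors have nonabelian Sylow $p$-subgroups. This contradicts Proposition \ref{pro:simple}.

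\medskip
\textit{Step 2: The group $M$ is abelian.}
\medskip

Otherwise $M$ is simple, by Step 1. Its centralizer is a normal $p'$-subgroup of $\bar G$, so $M\leq\bar G\leq\Aut(M)$. Let $\bar P$ be the image of $P$ and let $e=|\Aut_{\bar G}(\bar P)|$. The elements of order $p$ contribute $(p^2-1)/e$ to $w(\bar G)$.

In case (iii) of Proposition \ref{pro:simple}, the group $\bar G$ has more than $e^2$ classes of $p$-regular elements. Then $w(\bar G)>\mu(p)$, which is false. So $\bar G$ is $\PSL_2(p)$ or $\PGL_2(p)$. In these groups every cyclic $p'$-subgroup $Z$ satisfies $|\Aut_{\bar G}(Z)|\leq2$. Hence the nontrivial pairs in $Z$ lie in at least $(|Z|^2-1)/2$ orbits. In $\PGL_2(p)$ we can take $|Z|=p+1$, contradicting \eqref{eq:mu}. In $\PSL_2(p)$ we have $e=(p-1)/2$, and there are cyclic subgroups of the coprime orders $e$ and $e+1$. Thus
$$w(\bar G)\geq\frac{p^2-1}{e}+\frac{e^2+(e+1)^2}{2}>\mu(p),$$
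which is again false.

\medskip
\textit{Final step.} Now $|M|=p$. As $\Op(\bar G)=1$, the subgroup $M$ is self-centralizing, and $\bar G\cong F_{p,e}$ for some $e$. Then $w(\bar G)\geq\mu(p)\geq w(G)$, and Lemma \ref{lem:cyclic}(ii) gives $\Op(G)=1$.
\end{proof}

\subsection{Weakly group-theoretical categories}

We work over $\mathbb C$. An integral modular category is given its canonical spherical structure, in which all dimensions are positive \cite[Section 8]{ENO05}. Its twist $\theta$ is then trivial on every Tannakian subcategory.

We need the following facts from \cite[Section 4.4]{DGNO}. Let $\cC$ be an integral modular category with a Tannakian subcategory $\Rep G$. Then $\cC$ is the equivariantization $\cD^G$ of a braided $G$-crossed category $\cD=\bigoplus_{g\in G}\cD_g$. Every $\cD_g$ is nonzero, $\cD_1$ is nondegenerate, and $\dim\cC=|G|^2\dim\cD_1$. Conversely, these conditions on the components of $\cD$ imply that $\cD^G$ is nondegenerate. The subcategory $\Rep G$ centralizes $(\cD_1)^G$.

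\begin{lem}\label{lem:tannakian}
In this situation, $\rk\cC\geq\rho(G)$.
\end{lem}

\begin{proof}
Viewed in $\cD$, each simple object of $\cC$ is supported on one conjugacy class of $G$, and every class occurs. Let $Y$ be a simple object supported on the class of $g$, and let $V\in\Rep G$ be the regular representation. The object $Y\otimes V$ has the same support as $Y$. On its component of degree $g$, the double braiding acts as $g^{\pm1}$ on the factor $V$. So every $o(g)$-th root of unity is an eigenvalue of the double braiding. Since $\theta_V=1$, the double braiding is $\theta_Y^{-1}\theta_{Y\otimes V}$. Hence the simple constituents of $Y\otimes V$ have at least $o(g)$ different twists. Summing over the classes gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Rep G$ be a maximal Tannakian subcategory of $\cC$, and define $\cD$ as above. Since $\cC$ is integral and weakly group-theoretical, its core $\cD_1$ is pointed, by the main theorem of \cite{Nat}. So the simple objects of $\cD_1$ form an abelian group $A$ with a nondegenerate quadratic form preserved by $G$, and $\dim\cC=|G|^2|A|$.

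If $p$ divides $|G|$, then $\rk\cC\geq p^{9/8}\geq11p/2$ by Lemma \ref{lem:tannakian} and Proposition \ref{pro:rho}. Assume that $p\nmid|G|$, and let $V>1$ be the Sylow $p$-subgroup of $A$.

For $a\in V$, the simple objects of $(\cD_1)^G$ lying over the orbit of $a$ correspond to the irreducible projective representations of the stabilizer $G_a$ for a certain class in $H^2(G_a,\mathbb C^\times)$. This class depends multiplicatively on the $G_a$-invariant object $a$, so it has $p$-power order. As $p\nmid|G_a|$, it is trivial. The form identifies $V$ with its dual as a $G$-module, and therefore
$$\rk\cC\geq\sum_{a\in V/G}k(G_a)=k(V\rtimes G).$$
If $|V|\geq p^2$, then Lemmas \ref{lem:coprime} and \ref{lem:tannakian} give $\rk\cC\geq p^{9/8}$. This proves (i), and it reduces (ii) to the case $|V|=p$.

So let $|V|=p$ and let $\cC$ be non-solvable. Then $G$ is non-solvable, because extensions and equivariantizations by solvable groups preserve solvability \cite[Proposition 4.5]{ENO11}. The group $G$ acts on $V$ by $\pm1$. The kernel $K$ of this action is non-solvable and has index at most $2$. Put
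$$\cD'=\bigoplus_{g\in K}\cD_g\qquad\text{and}\qquad\cC'=(\cD')^K.$$
Then $\cC'$ is an integral modular category. The subcategory $(\cD')^G$ of $\cC$ is a $G/K$-equivariantization of $\cC'$, so $\rk\cC\geq\frac12\rk\cC'$.

By the cohomological argument above, every $a\in V$ lifts to an invertible object of $(\cD_1)^K$. These lifts form an abelian extension of $V$ by the $p'$-group $\operatorname{Hom}(K,\mathbb C^\times)$. Its subgroup of order $p$ spans a pointed subcategory $\mathcal P$ of rank $p$. This subcategory is nondegenerate, because the forgetful functor to $\cD_1$ is braided. By M\"uger's factorization theorem \cite{Mug}, we have $\cC'\simeq\mathcal P\boxtimes\cC''$, where the centralizer $\cC''$ of $\mathcal P$ is modular. It contains $\Rep K$. At least three primes divide $|K|$, so Lemma \ref{lem:tannakian} gives
$$\rk\cC''\geq\rho(K)\geq1+2+3+5=11.$$
Hence $\rk\cC\geq11p/2$.
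\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Sharpness}

Let $\varepsilon>0$. By the Bombieri--Vinogradov theorem, there are infinitely many $m$ for which some prime $p\equiv1\pmod m$ lies between $m^3/2$ and $(1+\varepsilon)m^3/2$. Taking $e=(p-1)/m$, we see that
$$\liminf_{p\to\infty}\frac{\mu(p)}{p^{4/3}}=\frac{3}{2^{2/3}}.$$
So neither the exponent nor the constant in the second inequality of Theorem \ref{thm:B} can be improved.

In contrast, the bound in Theorem \ref{thm:C}(ii) has to be linear. The product of $\mathcal Z(\Rep\mathfrak A_5)$ with a pointed modular category of odd prime rank $p$ is non-solvable and has rank $22p$.

\subsection{Related problems}

We know of no prime for which the conclusion of Theorem \ref{thm:B} fails.

\begin{que}
Is $r(G)\geq\mu(p)$ for every prime $p$ dividing $|G|$?
\end{que}

Steps 2 and 5 in the proof of Theorem \ref{thm:A} count pairs that generate non-cyclic subgroups. Such pairs need not contribute to the rank of a twisted double. This is why our argument does not reach the small primes in Theorem \ref{thm:C}.

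\end{document}
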